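\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\MV}{\mathcal H}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{The non-vanishing Conway function of a splice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Conway function to an invariant of links that never vanishes, and compute it for an arbitrary splice. We also determine all the Alexander ideals and higher Alexander polynomials of a splice. No assumption on linking numbers is needed, and the results cover colored links.
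\end{abstract}

\section{Introduction}

Splicing, introduced by Eisenbud and Neumann \cite{EN}, produces a link $L=K_1\cup\dots\cup K_n$ from two links $L'=K'\cup K_1\cup\dots\cup K_m$ and $L''=K''\cup K_{m+1}\cup\dots\cup K_n$, where $n>m\ge0$, by gluing the exterior of $K'$ to that of $K''$. Satellites and connected sums are among its instances. Eisenbud and Neumann proved that the Alexander polynomial is multiplicative under splicing, and Cimasoni \cite{Cim} removed the indeterminacy from their formula by working with the Conway function. Put
$$
u'=\prod_{j>m}t_j^{\lk(K'',K_j)},\qquad u''=\prod_{i\le m}t_i^{\lk(K',K_i)}.
$$
His theorem states that
\begin{equation}\label{eq:cim}
\nabla_L(t_1,\dots,t_n)=\nabla_{L'}(u',t_1,\dots,t_m)\,\nabla_{L''}(u'',t_{m+1},\dots,t_n),
\end{equation}
except that $\nabla_L=\nabla_{L''\setminus K''}$ when $m=0$ and $u'=1$.

This formula reads $0=0$ for split links, for boundary links with several components, and for every splice with $m>0$ and $u'=u''=1$. The natural invariants of such links are the higher Alexander polynomials $\Delta_k$, and above all the first one that does not vanish. Their behaviour under splicing has been known only in part. Satellite knots were treated by Livingston and Melvin \cite{LM}. For satellite links, Azarpendar and McCulloch \cite{AM} recently proved that $\Delta_k(L)$ is the greatest common divisor of the products $\Delta_i(L')\Delta_j(L'')$ with $i+j=k$, provided that $u'\ne1$ and $u''\neq1$. In the three remaining cases they obtain upper and lower divisibility bounds. A non-vanishing torsion was defined by Turaev \cite[\S5.1]{Tur}, and extended to twisted coefficients, with a satellite formula, by Cha and Friedl \cite{CF}; their invariant is defined up to sign and up to factors $f\bar f$. Finally, Degtyarev, Florens and Lecuona \cite{DFL1,DFL2} computed the signature and nullity of a splice, and introduced the \emph{slope} to handle characters that are trivial on the splicing torus.

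Here we give exact formulas in all cases. We first define a rational function $\tn_L$, without indeterminacy, which is never zero and equals $\nabla_L$ whenever $\nabla_L\ne0$. It normalizes the first non-vanishing Alexander polynomial. The construction combines Turaev's dual bases and his sign refinement with a choice of lattice that removes the factors $f\bar f$. Theorem \ref{thm:main} computes $\tn_L$ for every splice and contains \eqref{eq:cim}. When $m>0$ and $u'=u''=1$, the product in \eqref{eq:cim} is replaced by a $2\times2$ determinant or, if this determinant vanishes too, by a secondary expression. Signs are essential here: the Alexander polynomials of $L'$, $L''$ and their sublinks do not determine those of $L$ (Example \ref{ex:wh}). Theorem \ref{thm:ideals} then gives all the Alexander ideals of a splice by a single formula, and Theorem \ref{thm:poly} makes the resulting polynomials explicit. This replaces the bounds of \cite{AM} by equalities.

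Section \ref{sec:prel} introduces the invariants. The theorems and their consequences are stated in Section \ref{sec:res}, and the proofs occupy Sections \ref{sec:pf1} and \ref{sec:pf2}.

\section{Preliminaries}\label{sec:prel}

We fix the notation for splices, Alexander polynomials and torsions, and then define the two invariants that enter the main theorem. All links are oriented, ordered and non-empty, and lie in oriented integral homology spheres.

\medskip
\noindent{\bf Splice.} Let $X'$ and $X''$ be the exteriors of $L'$ and $L''$, and let $\mu',\lambda'$ and $\mu'',\lambda''$ be the standard meridians and longitudes of $K'$ and $K''$. The exterior of the splice $L$ is $X=X'\cup_TX''$, where the boundary tori of $K'$ and $K''$ are identified to a single torus $T$ in such a way that $\mu'=\lambda''$ and $\lambda'=\mu''$. If $t_i\in H_1(X)$ is the class of the meridian $\mu_i$ of $K_i$, then the classes of $\mu'$ and $\mu''$ are $u'$ and $u''$.

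\medskip
\noindent{\bf Weights and Alexander polynomials.} Let $G$ be a multiplicative free abelian group of finite rank, let $\Lambda=\Z[G]$, and let $Q$ be its field of fractions, with the involution $\bar g=g^{-1}$. We also use the group $G^{1/2}$ of square roots, and write $\{g\}=g^{1/2}-g^{-1/2}$. The symbol $\doteq$ means equality up to $\pm G^{1/2}$. Call $f$ \emph{symmetric} if $\bar f=\pm f$. For $f\neq 0$, the coset $fG^{1/2}$ contains at most one symmetric element.

For an irreducible $\pi\in\Lambda$, the localization $\Lambda_\pi$ at $(\pi)$ is a discrete valuation ring. The order $\ord N$ of a finitely generated torsion module is the product of the $\pi^{\operatorname{length}N_\pi}$. For any finitely generated $N$, a basis of $N\otimes Q$ is \emph{primitive} if its exterior product generates the top exterior power of $N_\pi/\Tors N_\pi$ for every $\pi$. Since $\Lambda$ is factorial, primitive bases exist, and two of them differ by a matrix with determinant in $\pm G$.

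A \emph{weight} on a link $L$ with exterior $X$ is a homomorphism $\varphi\colon H_1(X)\to G$ that is non-trivial on each boundary torus. Any coloring gives a weight. The \emph{standard weight} sends the meridians to independent variables $t_i$. Homology with coefficients in $\Lambda$ or $Q$ is always twisted by $\varphi$. Enlarging $G$ changes none of the invariants below, because $\Lambda$ is free over the group ring of any subgroup. So the invariants for an injective weight are obtained from the standard ones by substitution.

Let $\A=H_1(X,*;\Lambda)$, where $*$ is a base point. Its elementary ideals $E_k(\A)$ are the \emph{Alexander ideals}, and $\Delta_k(L)=\gcd E_{k+1}(\A)$ is the $k$-th \emph{Alexander polynomial}. We have $\A_\pi\cong H_1(X;\Lambda)_\pi\oplus\Lambda_\pi$ and
$$
H_1(X;\Lambda)_\pi\cong\Lambda_\pi^{\,r}\oplus\textstyle\bigoplus_i\Lambda_\pi/(\pi^{e_i}).
$$
We call $r$ the \emph{rank} of $L$. The $e_i$, completed by infinitely many zeros, are its \emph{$\pi$-exponents}. Thus $\Delta_k=0$ for $k<r$, and for $k\ge r$ the multiplicity of $\pi$ in $\Delta_k$ is the sum of all the $\pi$-exponents but the $k-r$ largest.

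\medskip
\noindent{\bf Torsion.} Our conventions are those of \cite{Tur} and \cite[Section 2]{Cim}. Let $C$ be a finite chain complex over a field, with bases $c_i$ of $C_i$ and $h_i$ of $H_i(C)$. Put $B_i(C)=\sum_{j\le i}\dim H_j(C)$ and $|C|=\sum_iB_i(C)\sum_{j\le i}\dim C_j$. If $b_i\subset C_i$ lifts a basis of $\partial C_i$, then
$$
\tau(C)=(-1)^{|C|}\prod_i[\partial(b_{i+1})h_ib_i/c_i]^{(-1)^{i+1}}.
$$
In particular, changing $h_i$ by a matrix of determinant $f$ multiplies $\tau(C)$ by $f^{(-1)^{i+1}}$. For a short exact sequence $0\to C'\to C\to C''\to0$ with compatible bases and based homology sequence $\MV$, we have \cite[Lemma 3.4.2]{Tur}
\begin{equation}\label{eq:mult}
\tau(C)=(-1)^{\nu+\theta}\,\tau(C')\,\tau(C'')\,\tau(\MV),
\end{equation}
where $\nu$ depends only on the dimensions of the chain groups and
$$
\theta=\sum_i\Big((B_i(C)+1)(B_i(C')+B_i(C''))+B_{i-1}(C')B_i(C'')\Big).
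$$

Let $Y$ be a finite $CW$-complex with a homomorphism $H_1(Y)\to G$, a basis of $H_*(Y;Q)$ and an orientation of $H_*(Y;\R)$. The \emph{sign-determined torsion} $\tau(Y)\in Q^*/G$ is the torsion of the twisted cellular complex, multiplied by the sign of the torsion of the real cellular complex. The latter is computed with the same ordered oriented cells and a positive basis of homology. The result is invariant under subdivision \cite{Tur,FT}. For a link exterior we orient $H_*(X;\R)$ by the basis $([pt],\mu_1,\dots,\mu_n,[\partial N_1],\dots,[\partial N_{n-1}])$, where $N_i$ is a tubular neighborhood of $K_i$.

\medskip
\noindent{\bf The Conway function.} Take the standard weight. If $H_*(X;Q)=0$, then $\nabla_L$ is the symmetric element of $-\tau(X)G^{1/2}$; otherwise $\nabla_L=0$. Our $t_i$ is therefore the square of the variable used in \cite{Cim}. The Torres formula (see \cite{BL}) says that, for $n\geq 2$,
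\begin{equation}\label{eq:torres}
\nabla_L(1,t_2,\dots,t_n)=\big\{t_2^{\lk(K_1,K_2)}\cdots t_n^{\lk(K_1,K_n)}\big\}\,\nabla_{L\setminus K_1}(t_2,\dots,t_n).
\end{equation}
We shall use three classical values \cite{Con}. They are $1/\{t\}$ for the unknot, $\{t_1\}$ for the unknot $K_1$ together with two of its meridians (the \emph{chain}), and $\{t_1\}\{t_2\}\{t_3\}$ for the Borromean rings.

\medskip
\noindent{\bf The non-vanishing Conway function.} Let $\varphi$ be any weight. Then $H_*(\partial X;Q)=0$, and $H_*(X;Q)$ is concentrated in degrees $1$ and $2$, where it has dimension $r$. The intersection pairing $\langle\,,\rangle\colon H_2(X;Q)\times H_1(X;Q)\to Q$ is non-singular; we take it to be linear in the first variable and antilinear in the second. Bases $h$ of $H_2$ and $k$ of $H_1$ are \emph{dual} if $\det\langle h_i,k_j\rangle=1$. If $h$ is changed by a matrix of determinant $f$ and $k$ is kept dual, then $\tau(X;k,h)$ is divided by $f\bar f$. Hence
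$$
\tau_L=\tau(X;k,h)\in Q^*/G,\qquad h\text{ primitive for }H_2(X;\Lambda),\quad k\text{ dual to }h,
$$
is well defined. By Milnor's duality theorem, $\tau(X)\doteq\overline{\tau(X,\partial X)}$ with respect to dual bases (see \cite{Mil} and \cite[Section 2]{CF}). Since $\tau(\partial X)\doteq1$, we get $\overline{\tau_L}=\pm g\,\tau_L$ for some $g\in G$.

The \emph{non-vanishing Conway function} $\tn_L$ is the symmetric element of $-\tau_LG^{1/2}$. By functoriality of the torsion, $r=0$ exactly when $\varphi(\nabla_L)\ne0$, and in that case $\tn_L=\varphi(\nabla_L)$. In general we have the following (compare \cite[Theorem 5.1.1]{Tur}).

\begin{proposition}\label{prop:delta}
We have $\tn_L\doteq\Delta_r(L)/\zeta$, where $\zeta$ is the order of the kernel of $H_1(\partial X;\Lambda)\to H_1(X;\Lambda)$. For the standard weight, $\zeta$ divides $\prod_i(t_i-1)$.
\end{proposition}
\begin{proof}
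The module $H_2(X;\Lambda)$ is torsion-free, since $X$ collapses to a $2$-complex. Let $h$ and $k_0$ be primitive bases for $H_2(X;\Lambda)$ and $H_1(X;\Lambda)$. Over each $\Lambda_\pi$, the chain complex splits into complexes of length at most one, which shows that $\tau(X;k_0,h)\doteq\Delta_r/\ord H_0(X;\Lambda)$. Put $D=\det\langle h,k_0\rangle$, so that $\tau_L=\tau(X;k_0,h)/\bar D$.

The kernel in the statement is the cokernel of $H_2(X;\Lambda)\to H_2(X,\partial X;\Lambda)\cong\overline{H^1(X;\Lambda)}$. The universal coefficient theorem over each $\Lambda_\pi$ gives $\bar\zeta\doteq\bar D\ord H_0(X;\Lambda)$. Finally, $H_1$ of a boundary torus is $0$ if its image in $G$ has rank two, and is $\Lambda/(g-1)$ if its image is generated by $g$. This gives $\bar\zeta\doteq\zeta$ and the last assertion.
\end{proof}

There are two sign conventions for the intersection pairing, and switching them multiplies $\tn_L$ by $(-1)^r$. The trivial link $U_2$ with two components has $r=1$, $\Delta_1=1$ and $\zeta=(t_1-1)(t_2-1)$. We adopt once and for all the convention for which
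\begin{equation}\label{eq:U2}
\tn_{U_2}=\frac1{\{t_1\}\{t_2\}}.
\end{equation}

\medskip
\noindent{\bf The Conway vector.} Consider a link $L=K\cup L_0$ with $L_0\neq\emptyset$. Suppose that $\varphi$ is trivial on the boundary torus $T$ of $K$ and non-trivial on the other boundary tori. For $q\in\Z$, let $L(q)$ be the link $L_0$ in the homology sphere obtained by filling $T$ along $\mu+q\lambda$. Then $\varphi$ induces a weight on $L(q)$. In this situation we put $r=\dim H_1(X;Q)-1$.

\begin{proposition}\label{prop:vector}
There is a unique pair $(\alpha,\beta)\ne(0,0)$ such that, for all $q$ with at most one exception, $L(q)$ has rank $r$ and
$$
\tn_{L(q)}=\alpha+q\beta .
$$
The kernel of $H_1(T;Q)\to H_1(X;Q)$ is the line formed by the classes $a\mu+b\lambda$ with $a\alpha+b\beta=0$. If $K$ has linking number zero with every component of $L_0$, and $\varphi$ is standard on $L_0$, then
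\begin{equation}\label{eq:ab}
(\alpha,\beta)=\Big(\nabla_{L_0},\,-\frac{\partial\nabla_L}{\partial t}\Big|_{t=1}\Big)
\end{equation}
whenever the right-hand side is not $(0,0)$. Here $t$ is the variable of $K$.
\end{proposition}

This is proved in Section \ref{sec:pf1}. We call $(\alpha,\beta)$ the \emph{Conway vector} of $(L,K)$. The ratio $\beta/\alpha$ is the generic value of the slope of \cite{DFL2}, where the corresponding ratio form of \eqref{eq:ab} is established.

\section{The results}\label{sec:res}

Let $L$ be the splice of $L'$ and $L''$, and let $\varphi$ be a weight on $L$. The invariants of $L'$ and $L''$ are taken with respect to the restrictions of $\varphi$, and are marked with primes. When $\varphi$ is non-trivial on $T$, we let $\delta'$ be the order of the kernel of $H_1(T;\Lambda)\to H_1(X';\Lambda)$, and define $\delta''$ in the same way. Both equal $1$ if $\varphi(H_1(T))$ has rank two, and both divide $g-1$ if this group is generated by $g$.

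\begin{theorem}\label{thm:main}
Exactly one of the following cases occurs.
\begin{enumerate}
\item[(a)] The weight is non-trivial on $T$. Then $r=r'+r''$ and
$$
\tn_L=\delta\bar\delta\;\tn_{L'}\tn_{L''},\qquad\text{where }\delta=\gcd(\delta',\delta'').
$$
\item[(b)] The weight is trivial on $T$ and $m=0$. Then $\tn_L=\tn_{L''\setminus K''}$.
\item[(c)] The weight is trivial on $T$, $m>0$ and $\alpha'\alpha''\ne\beta'\beta''$. Then $r=r'+r''+1$ and
$$
\tn_L=\alpha'\alpha''-\beta'\beta''.
$$
\item[(d)] The weight is trivial on $T$, $m>0$ and $\alpha'\alpha''=\beta'\beta''$. Choose coprime $a,b\in\Lambda$ with $a\alpha'+b\beta'=0$. Let $o'$ and $o''$ be the orders of the torsion submodules generated by $a\mu'+b\lambda'$ in $H_1(X';\Lambda)$ and $H_1(X'';\Lambda)$. Then $r=r'+r''+2$ and
$$
\tn_L=-\frac{\alpha'\beta''+\beta'\alpha''}{(a\bar a+b\bar b)\,o\bar o},\qquad\text{where }o=\lcm(o',o'').
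$$
\end{enumerate}
\end{theorem}

The values of $r$ agree with the nullity formulas of \cite{DFL1,DFL2}. If $\nabla_L\neq0$ and the weight is standard, we are in case (a) or (b). In case (a), $H_2(X;\Lambda)=0$ then forces $\delta=1$, and we recover \eqref{eq:cim}. This is not a new proof of \eqref{eq:cim}, since we use that formula to fix a sign.

We turn to the Alexander ideals. Take the base point on $T$, so that the loops $\mu',\lambda'$ define elements of $\A'$. Let $\B'=\A'/\langle\mu',\lambda'\rangle$. With two indeterminates $\xi,\eta$, set
$$
W'_i=\Big\{(v,w)\in\Lambda^2\ :\ v\xi+w\eta\in E_i\big(\A'[\xi,\eta]/\langle\xi\mu'+\eta\lambda'\rangle\big)\Big\}.
$$
Define $\B''$ and $W''_j$ likewise from $\mu'',\lambda''$. Let $W_i'*W_j''$ be the ideal generated by the elements $v'v''-w'w''$ with $(v',w')\in W'_i$ and $(v'',w'')\in W''_j$. The generators of $W_i'$ are minors of a Fox matrix, in the spirit of Lescop's Alexander function \cite{Les}.

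\begin{theorem}\label{thm:ideals}
For every splice, every weight and every $k\geq0$,
$$
E_k(\A)=\sum_{i+j=k}\Big(E_i(\A')E_j(\B'')+E_i(\B')E_j(\A'')+W'_i*W''_j\Big).
$$
\end{theorem}

All the ingredients commute with change of coefficients. For the standard weight on $L$, they are thus obtained from those for the standard weights on $L'$ and $L''$ by the substitutions made in \eqref{eq:cim}. Taking greatest common divisors gives every $\Delta_k(L)$. The next theorem describes the outcome in closed form.

\begin{theorem}\label{thm:poly}
\begin{enumerate}
\item[(a)] Suppose that $\varphi$ is non-trivial on $T$, and let $\pi\in\Lambda$ be irreducible. The $\pi$-exponents of $L$ are obtained by merging those of $L'$ and $L''$, unless $\varphi(H_1(T))$ is generated by an element $g$ and $\pi$ divides $g-1$. In the latter case, choose a basis $x,y$ of $\pi_1(T)$ with $\varphi(x)=1$ and $\varphi(y)=g$, and set
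$$
e'=\min\{j\ge0: x\notin\pi^j\A'_\pi\},\qquad f'=\min\{j\ge0:\pi^jy\in\pi^{j+1}\A'_\pi\}.
$$
Define $e'',f''$ likewise, and let $e=\min(e',e'')$ and $f=\max(f',f'')$. In the merged list, replace one $e$ by $e-1$ and then one $f$ by $f+1$, omitting a step if the number concerned is infinite. This gives the $\pi$-exponents of $L$, with one exception. If $e<\infty$ and a single unit $u\in\Lambda_\pi$ satisfies $\pi^{e-1}y\equiv ux\pmod{\pi^e}$ in both $\A'_\pi$ and $\A''_\pi$, then the merged list is left unchanged.
\item[(b)] If $\varphi$ is trivial on $T$ and $m=0$, then $\Delta_k(L)\doteq\Delta_k(L''\setminus K'')$ for all $k$.
\item[(c)] Suppose that $\varphi$ is standard, $m>0$ and $u'=u''=1$. Write $X'(c)$ for the Dehn filling of $X'$ along a curve $c\subset T$. If $\alpha''\mu'-\beta''\lambda'$ is proportional to a primitive integral class $c$, put $D_i'=\Delta_i(X'(c))$. Otherwise put $D_i'=\gcd\big(\Delta_i(X'(\mu')),\Delta_i(X'(\lambda'))\big)$. Define $D_i''$ symmetrically. Then, up to a non-zero rational factor,
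$$
\Delta_r(L)\doteq P\,D'_{r-r''-1}D''_{r-r'-1},\qquad \Delta_k(L)\doteq D'_{k-r''-1}D''_{k-r'-1}\quad(k>r).
$$
Here $P$ is the product, with multiplicities, of the irreducible factors of $\alpha'\alpha''-\beta'\beta''$ that involve variables of both $L'$ and $L''$, and $P=1$ if $\alpha'\alpha''=\beta'\beta''$.
\end{enumerate}
\end{theorem}

For the standard weight with $u'\ne1\ne u''$, part (a) is the formula of \cite{AM}, and the other cases are those in which \cite{AM} gives bounds. Part (c) leaves out the integer content of $\Delta_k(L)$. By Gauss's lemma, it is the greatest common divisor of the coefficients of the generators of $E_{k+1}(\A)$ given in Theorem \ref{thm:ideals}. We do not normalize the signs of the $\Delta_k$ with $k>r$.

Let us now spell out Theorem \ref{thm:main}(a) for the standard weights.

\begin{corollary}\label{cor:std}
If $u'\ne1$ and $u''\neq1$, then
$$
\tn_L=\tn_{L'}(u',t_1,\dots,t_m)\,\tn_{L''}(u'',t_{m+1},\dots,t_n).
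$$
If $u'\neq1$ and $u''=1$, then $\delta'$ is either $u'-1$ or $1$, and
$$
\tn_L=\{u'\}\,\tn_{L'}(u',t_1,\dots,t_m)\,\tn_{L''\setminus K''}(t_{m+1},\dots,t_n)\cdot
\begin{cases}1&\text{if }\delta'=u'-1,\\ (\delta''\overline{\delta''})^{-1}&\text{if }\delta'=1.\end{cases}
$$
\end{corollary}
\begin{proof}
In the first case, both induced weights are injective and $\delta=1$. In the second, the weight on $L'$ is injective. For the standard weight on $L'$, the order of $H_1(T;\Lambda)$ is the irreducible element $t'-1$, whence the two possible values of $\delta'$. Now $L''\setminus K''$ is the splice of the unknot and $L''$, and $\delta'=u'-1$ for the unknot. Theorem \ref{thm:main}(a) therefore gives $\tn_{L''\setminus K''}=\delta''\overline{\delta''}\,\tn_{L''}/\{u'\}$, where $L''$ has the induced weight. Substitute this into the formula for $\tn_L$.
\end{proof}

Next comes a Seifert--Torres formula that is informative for every pattern.

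\begin{corollary}\label{cor:ST}
Let $L$ be the untwisted satellite of a knot $K$ with a pattern $L_0\subset S^1\times D^2\subset S^3$ whose components have winding numbers $\ell_1,\dots,\ell_n$. With $\Omega_K(t)=\{t\}\nabla_K(t)$, we have
$$
\tn_L=\Omega_K(t_1^{\ell_1}\cdots t_n^{\ell_n})\,\tn_{L_0}.
$$
\end{corollary}
\begin{proof}
Here $m=0$ and $L''\setminus K''=L_0$. If $u'\neq1$, a Seifert surface of $K$ lifts to the covering, so $\delta'=u'-1$ and Corollary \ref{cor:std} applies. If $u'=1$, use Theorem \ref{thm:main}(b) and $\Omega_K(1)=1$.
\end{proof}

\begin{corollary}\label{cor:sum}
Take the standard weights. For a connected sum along components with variable $t_1$, the ranks add and $\tn_{L_1\#L_2}=\{t_1\}\tn_{L_1}\tn_{L_2}$. For a split sum, the rank is one more than the sum of the ranks, and $\tn_{L_1\sqcup L_2}=\tn_{L_1}\tn_{L_2}$. In particular, $\tn=\prod_i\{t_i\}^{-1}$ for trivial links.
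\end{corollary}
\begin{proof}
As in \cite{Cim}, $L_1\#L_2$ is obtained by splicing $L_1$ and then $L_2$ to the two end components of the chain. At each step, the manifold to which the new exterior is attached is the union of a collar of the splicing torus $T$ and another piece, along an annulus $A$ whose core has weight $t_1$. Since $H_1(A;\Lambda)=0$, the module $H_1(T;\Lambda)$ injects into the homology of this manifold. So Theorem \ref{thm:main}(a) applies twice with $\delta=1$. For the split sum, write $L_1\sqcup L_2=L_1\#U_2\#L_2$ and use \eqref{eq:U2}.
\end{proof}

We end with three examples, all with the standard weight and with $\nabla_L=0$.

\begin{example}\label{ex:wh}
Let $\mathit{Wh}_q$, $q\ne0$, be the twisted Whitehead link obtained by $1/q$-surgery on one of the Borromean rings. By \eqref{eq:surgery} below, $\nabla_{\mathit{Wh}_q}=-q\{t\}\{t_1\}$. Its Conway vector is therefore $(1/\{t_1\},\,q\{t_1\})$. For the splice $L$ of $\mathit{Wh}_p$ and $\mathit{Wh}_q$, Theorem \ref{thm:main}(c) and Proposition \ref{prop:delta} give
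$$
\tn_L=\frac{1-pq\{t_1\}^2\{t_2\}^2}{\{t_1\}\{t_2\}},\qquad\Delta_1(L)\doteq1-pq\{t_1\}^2\{t_2\}^2.
$$
The mirror images $\mathit{Wh}_1$ and $\mathit{Wh}_{-1}$ have the same Alexander polynomials, and so do their sublinks. Yet their splices with $\mathit{Wh}_1$ have different polynomials $\Delta_1$.
\end{example}

\begin{example}
Suppose that $m>0$ and $u''=1$. Let $L$ be obtained from $L'$ by Bing doubling $K'$, with new variables $s_1,s_2$. Then $L''$ is the Borromean link and $(\alpha'',\beta'')=(0,-\{s_1\}\{s_2\})$. If $\beta'\ne0$, we get $\tn_L=\{s_1\}\{s_2\}\beta'$. If $\beta'=0$, we are in case (d), with $o''\doteq(s_1-1)(s_2-1)$ by \eqref{eq:bor} below. Then
$$
\tn_L=\frac{\alpha'}{o'\overline{o'}\,\{s_1\}\{s_2\}},
$$
where $o'$ is the order of the submodule generated by the longitude of $K'$.
\end{example}

\begin{example}
Suppose that $m>0$, $u''=1$ and $\nabla_{L'}\neq0$. Let $L$ be obtained by replacing $K'$ with two untwisted parallel copies, with variables $s_1,s_2$. Then $L''$ is the chain and $K''$ is its middle component. The class $\mu''$ is annihilated by $s_1-1$, so $\delta''=s_1s_2-1$. Also $\delta'=1$, because $H_2(X',T;\Lambda)$ is torsion-free of rank zero. Corollary \ref{cor:std} gives
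$$
\tn_L=-\frac{\nabla_{L'}(s_1s_2,t_1,\dots,t_m)}{\{s_1s_2\}\{s_1\}\{s_2\}}.
$$
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

We start from a non-acyclic version of the gluing lemma of \cite[Section 4]{Cim}. Let $[T]$ be the class of the boundary of the tubular neighborhood of $K'$, and orient $H_*(T;\R)$ by $([pt],\mu',\lambda',[T])$. If $\varphi$ is non-trivial on $T$, then $T$ is acyclic and $\tau(T)$ is a sign $\varepsilon$ \cite[Lemma 1.3.3]{Tur}. By functoriality, $\varepsilon$ does not depend on $\varphi$. If $\varphi$ is trivial on $T$, we fix a lift of $T$ and identify $H_*(T;\Lambda)$ with $\Lambda\otimes H_*(T)$. For the bases $[pt]$, $(x,y)$ and $[T]$ we then have $\tau(T)=\det(x,y)$, the determinant being computed in the basis $(\mu',\lambda')$.

\begin{lemma}\label{lem:glue}
Choose any bases for the homology of $T$, $X'$, $X''$ and $X$ with coefficients in $Q$, and let $\MV$ be the resulting based Mayer--Vietoris sequence. Then
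$$
\tau(X')\,\tau(X'')=-\varepsilon\,(-1)^\kappa\,\tau(\MV)\,\tau(T)\,\tau(X)\quad\text{in }Q^*/G,
$$
where $\kappa$ depends only on the dimensions of these homology spaces. If $\varphi$ is non-trivial on $T$, then $\kappa$ is even.
\end{lemma}
\begin{proof}
Apply \eqref{eq:mult} to the sequences
\begin{gather*}
0\to C(T)\to C(X')\oplus C(X'')\to C(X)\to0,\\
0\to C(X')\to C(X')\oplus C(X'')\to C(X'')\to0,
\end{gather*}
first over $Q$ and then over $\R$. The signs $(-1)^\nu$, and those needed to make the cellular bases compatible, are the same over both fields and cancel. We obtain the formula with $\kappa$ equal to the sum of the two numbers $\theta$ over $Q$, and with an unknown sign $\rho$ in place of $-\varepsilon$. This sign is determined by the real Betti numbers and the torsion of the real Mayer--Vietoris sequence.

If $\varphi$ is non-trivial on $T$, then $T$ is acyclic. The first $\theta$ is then $\sum_i(B_i(X)+1)B_i(X)$, which is even. The second is congruent to $\sum_iB_{i-1}(X')B_i(X'')$ modulo $2$. This is even, since $B_0(X')=0$ and $B_i(X'')$ is even for $i\ge2$.

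Next, $\rho$ depends only on $m$ and $n$. Indeed, the real sequence splits into short exact sequences in degrees $0$, $1$ and $2$, and the linking numbers appear only in degree $1$. In that degree the meridians $\mu_1,\dots,\mu_n$ lift the basis of $H_1(X;\R)$. Modulo these meridians, the images of $\mu'$ and $\lambda'$ are $(\mu',0)$ and $(0,-\mu'')$, so the determinant does not involve the linking numbers.

To evaluate $\rho$, let $L'$ and $L''$ consist of $m+1$ and $n-m+1$ fibers of the Hopf fibration, and take the standard weight. A link of $k$ fibers has $\nabla\doteq(t_1\cdots t_k-1)^{k-2}$, so all four spaces are acyclic. Formula \eqref{eq:cim} reads $\tau(X')\tau(X'')=-\tau(X)$, whence $\rho=-\varepsilon$.
\end{proof}

We shall also use the exact sequence
\begin{equation}\label{eq:H2}
H_2(T;\Lambda)\to H_2(X';\Lambda)\oplus H_2(X'';\Lambda)\to H_2(X;\Lambda)\to Z\to0,
\end{equation}
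where $Z$ is the intersection of the kernels of the maps from $H_1(T;\Lambda)$ to $H_1(X';\Lambda)$ and to $H_1(X'';\Lambda)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Since $T$ is acyclic, $H_*(X;Q)=H_*(X';Q)\oplus H_*(X'';Q)$, and this sum is orthogonal for the intersection pairing. Let $h',h''$ be primitive bases in degree $2$, with duals $k',k''$. Then $k'k''$ is dual to $h'h''$, and $\tau(\MV)=1$ for these bases. Lemma \ref{lem:glue} gives
$$
-\tau(X;k'k'',h'h'')=(-\tau_{L'})(-\tau_{L''}).
$$
The module $H_1(T;\Lambda)$ is $0$ or $\Lambda/(g-1)$, and $g-1$ is square-free. Each $H_1(T;\Lambda)_\pi$ thus has length at most one, so $\ord Z=\gcd(\delta',\delta'')=\delta$. As $H_2(T;\Lambda)=0$, the sequence \eqref{eq:H2} shows that a primitive basis for $H_2(X;\Lambda)$ has determinant $\delta^{-1}$ with respect to $h'h''$. Passing to it multiplies the torsion by $\delta\bar\delta$. The two sides of the stated formula therefore agree modulo $G^{1/2}$. Both are symmetric, so they are equal.
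\end{proof}

Corollary \ref{cor:sum} used only this part of the theorem, and is available from now on.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Here $X'$ is a knot exterior on which $\varphi$ is trivial. There is a map of degree one from $X'$ to the exterior $V$ of the unknot that is the identity on $T$ and an isomorphism on integral homology. Extend it by the identity of $X''$ to a map from $X$ to the exterior $V\cup X''$ of $L''\setminus K''$. This map identifies the Mayer--Vietoris sequences over $\Lambda$ and preserves the intersection pairings. Hence it preserves primitive and dual bases. For the basis $([pt],\mu')$ we have $\tau(X')=\tau(V)=1$. Lemma \ref{lem:glue}, applied to both splices, shows that $\tau_L=\tau_{L''\setminus K''}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vector}]
In this proof, $X$ is the exterior of $K\cup L_0$. Since $\partial X\ne T$, it can be built from $T$ without $3$-handles. So $H_3(X,T;\Lambda)=0$ and $H_2(X,T;\Lambda)$ is torsion-free. It follows that $[T]\neq0$ and that $H_2(X;\Lambda)/\Lambda[T]$ is torsion-free. Let $h$ be a lift of a primitive basis for this quotient. Then $([T],h)$ is primitive for $H_2(X;\Lambda)$.

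By duality, $H_2(X;Q)$ is paired non-singularly with $H_1(X,T;Q)$, and the annihilator of $[T]$ is the kernel of the boundary map to $H_0(T;Q)$. Hence $H_2(X;Q)/Q[T]$ is paired non-singularly with the cokernel of $H_1(T;Q)\to H_1(X;Q)$. Let $k$ be a lift of a basis of this cokernel dual to $h$. Since $\chi(X)=0$, the bases $h$ and $k$ have $r$ elements and the image of $H_1(T;Q)$ is a line. Fix lifts of the cells of $X$, and for $x\in H_1(T;Q)$ set
$$
\psi(x)=\tau\big(X;(x,k),([T],h)\big),
$$
with $\psi(x)=0$ if $x$ vanishes in $H_1(X;Q)$. This is a non-zero linear form. A vector $a\mu+b\lambda$ in its kernel bounds in $X$, so its self-intersection $a\bar b-b\bar a$ is zero. Thus $\psi$ is a multiple of a form whose values on integral classes are fixed by the involution.

Suppose that $\psi(\mu)\ne0$. View $L(0)$ as the splice of the unknot, with exterior $V$, and $L$. In \eqref{eq:H2} we have $Z=0$, so $h$ is primitive for $L(0)$, and $k$ is dual to it. Give $H_1(T;Q)$ the basis $(\mu,\lambda+s\mu)$, with $s$ chosen so that $\psi(\lambda+s\mu)=0$. Use the bases $(\mu,k)$ and $([T],h)$ for $X$, and $([pt],\lambda)$ for $V$. All the matrices in $\MV$ then have entries $0,\pm1$ and depend only on $r$. Lemma \ref{lem:glue} gives $\tau_{L(0)}=\epsilon_r\psi(\mu)$ modulo $G$, for a sign $\epsilon_r$ depending only on $r$.

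The manifold $X$ is also the exterior of the union of $L(q)$ and the core of the filling, whose meridian is $\mu+q\lambda$. The change of meridians is unipotent, so the homology orientation is unchanged. Therefore $L(q)$ has rank $r$ and $\tau_{L(q)}=\epsilon_r\psi(\mu+q\lambda)$ whenever $\psi(\mu+q\lambda)\ne0$. Choose $w\in G^{1/2}$ so that
\begin{equation}\label{eq:phi}
\phi=-\epsilon_r\,w\,\psi
\end{equation}
is symmetric at one such class. Then $\bar\phi=\pm\phi$ on all integral classes, with a constant sign. So $\tn_{L(q)}=\phi(\mu+q\lambda)$ for all these $q$, and we take $(\alpha,\beta)=(\phi(\mu),\phi(\lambda))$. Uniqueness is clear.

To obtain \eqref{eq:ab}, it suffices to check the following case of the surgery formula for the Conway function (see \cite{BL}):
\begin{equation}\label{eq:surgery}
\nabla_{L(q)}=\nabla_{L_0}-q\,\frac{\partial\nabla_L}{\partial t}\Big|_{t=1}.
\end{equation}
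Add a component $J$, with variable $s$, that has linking number $1$ with $K$ and with one component $K_1$ of $L_0$, and linking number $0$ with the others. Write $F(t,s)=\nabla_{L\cup J}$. The class of $\mu+q\lambda$ is $ts^q$. The Torres formula for the core of the filling gives $F(s^{-q},s)=\{s\}\nabla_{L(q)\cup J}$. Differentiate at $s=1$ and apply the Torres formula to $J$. This yields
$$
\partial_sF(1,1)-q\,\partial_tF(1,1)=\{t_1\}\nabla_{L(q)}.
$$
Taking $q=0$ shows that $\partial_sF(1,1)=\{t_1\}\nabla_{L_0}$. Moreover, $F(t,1)=\{tt_1\}\nabla_L$ and $\nabla_L|_{t=1}=0$, so $\partial_tF(1,1)=\{t_1\}\,\partial_t\nabla_L|_{t=1}$. This proves \eqref{eq:surgery}.
\end{proof}

For the two remaining cases, assume that $m>0$ and that $\varphi$ is trivial on $T$. Let $h',k',\phi'$ and $h'',k'',\phi''$ be as in the proof above. Since $\mu'=\lambda''$ and $\lambda'=\mu''$,
$$
\phi'(\mu')=\alpha',\qquad\phi'(\lambda')=\beta',\qquad\phi''(\mu')=\beta'',\qquad\phi''(\lambda')=\alpha''.
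$$
The kernels of $\phi'$ and $\phi''$ are therefore distinct in case (c) and equal in case (d). As $H_0(X';Q)=H_0(X'';Q)=0$, there is a class $\gamma\in H_1(X;Q)$ whose Mayer--Vietoris boundary is $[pt]$, and $\langle[T],\gamma\rangle=\pm1$. Throughout, \emph{$\pm$ denotes a sign that depends only on $r'$, $r''$ and the case considered}. We determine the resulting signs on examples.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Here $Z=0$. By \eqref{eq:H2}, $([T],h',h'')$ is primitive for $H_2(X;\Lambda)$, which gives the value of $r$. The classes $(\gamma,k',k'')$ form a basis of $H_1(X;Q)$. The intersection matrix of these two bases is block triangular, with determinant $\pm1$.

Choose non-zero vectors $d'\in\ker\phi''$ and $d''\in\ker\phi'$. Give $H_1(T;Q)$, $H_1(X';Q)$ and $H_1(X'';Q)$ the bases $(d',d'')$, $(d',k')$ and $(d'',k'')$. In degree $2$, use the bases that define $\phi'$ and $\phi''$. The matrices in $\MV$ have entries $0,\pm1$ and depend only on $r'$ and $r''$, and $\tau(\MV)=\pm1$. Lemma \ref{lem:glue} and \eqref{eq:phi} give, modulo $G^{1/2}$,
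$$
\tn_L=\pm\frac{\phi'(d')\,\phi''(d'')}{\det(d',d'')}=\pm(\alpha'\alpha''-\beta'\beta'').
$$
The second equality holds because both expressions compute the determinant of the pair of forms $(\phi',\phi'')$ in the basis $(\mu',\lambda')$. The outer terms are symmetric, so they are equal.

To find the sign, let $L'$ and $L''$ be trivial links with $r'+2$ and $r''+2$ components, and take the standard weight. Then $L$ and all the $L'(q)$ and $L''(q)$ are trivial links. By Corollary \ref{cor:sum}, $\beta'=\beta''=0$ and $\tn_L=\alpha'\alpha''$. So the sign is $+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Put $c=o\,(a\mu'+b\lambda')$. As $a$ and $b$ are coprime, $c$ generates $Z_\pi$ for every $\pi$. Choose $S\in H_2(X;Q)$ with Mayer--Vietoris boundary $c$. By \eqref{eq:H2}, $([T],S,h',h'')$ is primitive for $H_2(X;\Lambda)$, which gives the value of $r$.

Let $d\in H_1(T;\Z)$ be a class with $w=\det(c,d)\neq0$. Give the first homology of $T$, $X'$, $X''$ and $X$ the bases
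$$
(c,d),\qquad(d,k'),\qquad(d,k''),\qquad(\gamma,d,k',k'').
$$
Once more the matrices in $\MV$ have entries $0,\pm1$ and depend only on $r'$ and $r''$. So $\phi'(d)\phi''(d)=\pm w\,\tau(X)$ modulo $G^{1/2}$, where $\tau(X)$ is computed in the above bases.

These bases are not yet dual. The class $d$ can be pushed to either side of $T$, so it pairs trivially with $[T]$, $h'$ and $h''$, while $\langle S,d\rangle=\pm w$. Also $k'$ pairs trivially with $[T]$ and $h''$, and $k''$ with $[T]$ and $h'$. The intersection matrix is thus block triangular, with determinant $\pm w$. Dividing $d$ by $\pm\bar w$ makes the bases dual. Using symmetry as before, we obtain
$$
w\bar w\,\tn_L=\epsilon\,\phi'(d)\,\phi''(d),
$$
with a sign $\epsilon$ depending only on $r'$ and $r''$. This also holds if $w=0$, since $\phi'(d)=0$ in that case. Taking $d=\mu'$ and $d=\lambda'$ gives
$$
o\bar o\,b\bar b\,\tn_L=\epsilon\,\alpha'\beta'',\qquad o\bar o\,a\bar a\,\tn_L=\epsilon\,\beta'\alpha''.
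$$
We add these equations. The element $a\bar a+b\bar b$ is non-zero, as its constant term is positive. It only remains to show that $\epsilon=-1$.

Let $L'$ be the trivial link with $r'+2$ components. Let $L''$ be the split sum of the Borromean rings $K''\cup J_1\cup J_2$ and $r''$ unknots, and take the standard weight. Write $s_1,s_2$ for the variables of $J_1,J_2$. Let $\Pi'$ and $\Pi''$ be the products of the $\{t_i\}^{-1}$ over the components of $L'\setminus K'$ and over the $r''$ unknots. By \eqref{eq:surgery} and Corollary \ref{cor:sum}, the ranks are indeed $r'$ and $r''$, and
$$
(\alpha',\beta')=(\Pi',0),\qquad(\alpha'',\beta'')=(0,-\{s_1\}\{s_2\}\Pi'').
$$
We are thus in case (d), with $(a,b)=(0,1)$ and $o'=1$. The splice is a trivial link, so $\tn_L=\Pi'\Pi''/(\{s_1\}\{s_2\})$. Hence
\begin{equation}\label{eq:bor}
o''\overline{o''}=-\epsilon\,\{s_1\}^2\{s_2\}^2.
\end{equation}
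When all variables have modulus one, both $o''\overline{o''}$ and $\{s_1\}^2\{s_2\}^2=|s_1-1|^2|s_2-1|^2$ are non-negative. So $\epsilon=-1$.
\end{proof}

\section{Proof of Theorems \ref{thm:ideals} and \ref{thm:poly}}\label{sec:pf2}

The module $H_1(T,*;\Lambda)$ is generated by any basis of $\pi_1(T)$, and $H_0(T,*;\Lambda)=0$. The Mayer--Vietoris sequence therefore gives
\begin{equation}\label{eq:push}
\A=(\A'\oplus\A'')\big/\big\langle(\mu',-\lambda''),\,(\lambda',-\mu'')\big\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
If a module is presented with $s$ generators, its ideal $E_k$ is generated by the determinants of $s$ vectors, of which at most $k$ are standard basis vectors and the others are relations. Fix presentations of $\A'$ and $\A''$, and represent $\mu',\lambda',\mu'',\lambda''$ by vectors. Then $W_i'$ is generated by $E_i(\A')\Lambda^2$ and the pairs
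\begin{equation}\label{eq:pairs}
\big(\det(\mu',v_2,\dots,v_s),\ \det(\lambda',v_2,\dots,v_s)\big),
\end{equation}
where at most $i$ of the $v_l$ are basis vectors and the others are relations. The same holds for $W''_j$.

Consider a non-zero generating determinant for the presentation \eqref{eq:push}. Each of its vectors lies in one of the two blocks, apart from the two gluing relations. Say that the first block contains $i$ basis vectors and the second contains $j$, so that $i+j\le k$. The vectors other than the gluing relations leave $p'\geq0$ and $p''\geq0$ places vacant in the two blocks, and $p'+p''\le2$.

If $p'=0$, the determinant is the product of a generator of $E_i(\A')$ and a generator of $E_j(\B'')$, and all such products occur. The case $p''=0$ is symmetric. If $p'=p''=1$, Laplace expansion gives $\pm(v'v''-w'w'')$, where $(v',w')$ and $(v'',w'')$ are pairs of the form \eqref{eq:pairs}, and again all such expressions occur. Finally, the coordinates of an element of $W''_j$ lie in $E_j(\B'')$. So the extra generators $E_i(\A')\Lambda^2$ of $W'_i$ contribute nothing new, and the same goes for those of $W''_j$.
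\end{proof}

The proof of Theorem \ref{thm:poly} rests on an elementary lemma.

\begin{lemma}\label{lem:dvr}
Let $N$ be a finitely generated module over a discrete valuation ring $R$ with uniformizer $\pi$.
\begin{enumerate}
\item[(i)] Suppose that $\pi x=0$, and let $e=\min\{j:x\notin\pi^jN\}$. Passing to $N/Rx$ replaces one exponent $e$ by $e-1$.
\item[(ii)] Suppose that $y\notin\Tors N+\pi^2N$, and let $f=\min\{j:\pi^jy\in\pi^{j+1}N\}$. Passing to $N/Ry$ lowers the rank by one and replaces one exponent $f$ by $f+1$.
\end{enumerate}
If $e$ or $f$ is infinite, the exponents do not change in the corresponding case.
\end{lemma}
\begin{proof}
If $j\geq1$, $\pi^jz=0$ and $\pi^{j-1}z\notin\pi^jN$, then $Rz\cong R/\pi^j$ is a direct summand. Indeed, in a decomposition of $N$ into cyclic modules, some coordinate of $z$ generates a summand $R/\pi^j$.

For (i), either $x=0$, or $x=\pi^{e-1}z$ for such an element $z$ with $j=e$.

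For (ii), $f$ is infinite exactly when $y\notin\Tors N+\pi N$, and then $Ry$ is a free summand. Otherwise $y=z+\pi w$ with $\pi^fz=0$. By hypothesis $w\notin\Tors N+\pi N$, so $N=N_0\oplus Rw$ with $z\in N_0$. By minimality of $f$, the module $Rz\cong R/\pi^f$ is a summand of $N_0$. It remains to note that $(Rz\oplus Rw)/R(z+\pi w)\cong R/\pi^{f+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
(a) Outside the special case of the statement, some element of $\varphi(H_1(T))$ is not congruent to $1$ modulo $\pi$. Then $H_*(T;\Lambda_\pi)=0$, so $H_1(X;\Lambda)_\pi$ is the direct sum of the corresponding modules for $X'$ and $X''$.

In the special case, $g-1$ is a uniformizer of $\Lambda_\pi$. Put $N=\A'_\pi\oplus\A''_\pi$. After changing the sign of the second summand in \eqref{eq:push}, we have $\A_\pi\cong N/\langle x,y\rangle$, where $x$ and $y$ now denote the diagonal elements. The relation $[x,y]=1$ in $\pi_1(T)$ gives $\pi x=0$. The boundary map $\A'_\pi\to\Lambda_\pi$ kills $x$ and sends $y$ to $g-1$, so $y$ satisfies the hypothesis of Lemma \ref{lem:dvr}(ii) in $N/\langle x\rangle$. The numbers $e$ and $f$ of the theorem are those of the lemma for the module $N$.

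We apply part (i) to $N$, and then part (ii) to $N/\langle x\rangle$, where $f$ is replaced by some $f_1\le f$. If $f_1<f$, then $\pi^{f_1}y\equiv ux\not\equiv0$ modulo $\pi^{f_1+1}N$ for some $u\in\Lambda_\pi$. As $\pi x=0$, the element $u$ is a unit, and $e=f_1+1$. This is the exceptional situation, and the two steps cancel. Conversely, in the exceptional situation $f_1\le e-1<f$. In all other cases $f_1=f$, which gives the stated rule.

(b) Here $\A'$ is free on $\mu'$ and $\lambda'=0$. So $\A\cong\A''/\langle\mu''\rangle$, which is the module of $L''\setminus K''$.

(c) Let $\Lambda'=\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$ and $\Lambda''=\Z[t_{m+1}^{\pm1},\dots,t_n^{\pm1}]$. The modules $\A'$ and $\A''$ are induced from $\Lambda'$ and $\Lambda''$. Rescale the two Conway vectors so that their entries lie in these rings; this does not affect $P$. We compute at each irreducible $\pi$ that is not an integer.

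Suppose that $\pi$ is not associated to an element of $\Lambda''$. Then $\Lambda_\pi$ contains the field of fractions of $\Lambda''$. So $\A''_\pi$ is free of rank $r''+2$, and by Proposition \ref{prop:vector} we have $\mu''=\alpha''z$ and $\lambda''=\beta''z$ for some basis element $z$. Each of $\alpha''$, $\beta''$ is zero or a unit. Eliminating $z$ from \eqref{eq:push} gives
\begin{equation}\label{eq:fill}
\A_\pi\cong\A'_\pi/\langle\alpha''\mu'-\beta''\lambda'\rangle\oplus\Lambda_\pi^{\,r''+1}.
\end{equation}

If $\pi$ is not associated to an element of $\Lambda'$ either, the same argument applies to $\A'_\pi$. Then $\A_\pi$ is the direct sum of a free module and $\Lambda_\pi/(\alpha'\alpha''-\beta'\beta'')$. Such primes contribute $P$ to $\Delta_r$, and nothing to the later polynomials.

Now let $\pi\in\Lambda'$. By \eqref{eq:fill}, the multiplicity of $\pi$ in $\Delta_k(L)$ is its multiplicity in the ideal $E_{k-r''}$ of the first summand. If the relation there is proportional to a primitive integral class $c$, this summand is the localized module of $X'(c)$, as required. Otherwise $\alpha''$ and $\beta''$ are linearly independent over $\Q$. The ideal is generated by the elements $\alpha''v-\beta''w$, where $(v,w)$ runs through generators of $W'_{k-r''}$ with entries in $\Lambda'$. Comparing the coefficients of the monomials of $\Lambda''$, we see that a power of $\pi$ divides $\alpha''v-\beta''w$ exactly when it divides both $v$ and $w$. The elements $v$ generate the ideal $E_{k-r''}$ of $X'(\mu')$, and the elements $w$ generate that of $X'(\lambda')$. In both cases, $\pi$ has the same multiplicity in $\Delta_k(L)$ as in $D'_{k-r''-1}$. The primes $\pi\in\Lambda''$ are treated symmetrically.
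\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Azarpendar and C. McCulloch, \emph{Higher Alexander polynomials of satellite links}, preprint (2026), arXiv:2609.36040.

\bibitem{BL} S. Boyer and D. Lines, \emph{Conway potential functions for links in $\Q$-homology $3$-spheres}, Proc. Edinburgh Math. Soc. \textbf{35} (1992), 53--69.

\bibitem{CF} J. C. Cha and S. Friedl, \emph{Twisted torsion invariants and link concordance}, Forum Math. \textbf{25} (2013), 471--504.

\bibitem{Cim} D. Cimasoni, \emph{The Conway function of a splice}, Proc. Edinburgh Math. Soc. \textbf{48} (2005), 61--73.

\bibitem{Con} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, Oxford, 1970, 329--358.

\bibitem{DFL1} A. Degtyarev, V. Florens and A. G. Lecuona, \emph{The signature of a splice}, Int. Math. Res. Not. (2017), 2249--2283.

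\bibitem{DFL2} A. Degtyarev, V. Florens and A. G. Lecuona, \emph{Slopes and signatures of links}, Fund. Math. \textbf{258} (2022), 65--114.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem{FT} M. Farber and V. Turaev, \emph{Poincar\'e--Reidemeister metric, Euler structures, and torsion}, J. Reine Angew. Math. \textbf{520} (2000), 195--225.

\bibitem{Les} C. Lescop, \emph{A sum formula for the Casson--Walker invariant}, Invent. Math. \textbf{133} (1998), 613--681.

\bibitem{LM} C. Livingston and P. Melvin, \emph{Abelian invariants of satellite knots}, in: Geometry and Topology, Lecture Notes in Math. 1167, Springer, 1985, 217--227.

\bibitem{Mil} J. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. \textbf{76} (1962), 137--147.

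\bibitem{Tur} V. Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys \textbf{41} (1986), no.~1, 119--182.

\end{thebibliography}

\end{document}
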